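# Near-minimum subsystems of polynomial systems with optimal query complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Loera, Petrović and Stasi showed that a system of $m$ polynomials of rank $\delta$ can be reduced to $\delta$ of its equations, with the same zero set, using $O(\delta m+\delta^{O(\delta)})$ radical membership queries. Let $\tau\le\delta$ be the size of the smallest such subsystem. For degree $d$ in $n$ variables, we find a subsystem of size $\min\{\delta,O(\tau n\log 2d)\}$ using $O(\tau m+\delta^8)$ of the same queries. If linear algebra is allowed, $O(\tau\delta\log m)$ queries suffice. The term $\tau m$ is optimal. The approximation ratio can be made $(1+o(1))\,n\ln d$ as $d\to\infty$, and improving the leading constant is NP-hard for every fixed $n$.

## 1. Introduction

Let $K$ be algebraically closed. Let $F\subset K[x_1,\dots,x_n]$ consist of $m\ge2$ nonzero polynomials of degree at most $d$, where $n,d\ge1$. Its *rank* $\delta\le\binom{n+d}{d}$ is the dimension of its linear span.

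Call $S\subseteq F$ *defining* if $V(S)=V(F)$. A defining set is *irredundant* if no proper subset is defining. Let $\tau$ be the minimum size of a defining set, so $1\le\tau\le\delta$. Put
$$\operatorname{cl}(G)=\{f\in F: f\text{ vanishes on }V(G)\}.$$
A *query* $(G,h)$, with $G\subseteq F$ and $h\in F$, asks whether $h\in\operatorname{cl}(G)$. This is the radical membership primitive of [DPS]. A *black-box* algorithm knows $m,n,d,\delta$ and accesses $F$ only through queries. In this model $\delta$ may be any known upper bound for the rank.

### Previous results

The main theorem of [DPS, Theorem 1.1] finds a defining set of size $\delta$ with an expected $O(\delta m+\delta^{O(\delta)})$ queries. It uses Clarkson's algorithm [C2] for violator spaces [GMRS]; see also [BrG]. Two further baselines must be taken into account.

* **Elementary methods.** A single scan of $F$ finds a defining set of size at most $\delta$ with $m$ queries. Gaussian elimination does so with none. Thus reducing the query count alone would be no advance.
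* **Hitting sets.** Any $s$ polynomials have at most $\binom{sd+n}{n}$ zero patterns [RBG]; see [He, PS] for related bounds. The $\varepsilon$-net argument [HW] and reweighting [C1, BG] then give a defining set of size $O(\tau n\log(2d\tau))$, given a solver that returns points of $V(S)\setminus V(F)$. I have not seen this consequence written down, but it follows directly from known results.

The size bound $\delta$ is optimal in the worst case but can be very poor on a given input. Take the Lagrange basis of the polynomials of degree at most $d$, at $\binom{n+d}{d}$ unisolvent points. It is an irredundant system with empty zero set. Adding the constant $1$ makes $\tau=1$, yet the Lagrange basis remains a valid output for [DPS] and for the elementary methods. For $d=n$ it has $\binom{2n}{n}$ equations, whereas Theorem A guarantees $O(n\log n)$.

### New results

Fix $\eta\in(0,\frac12]$. Implied constants may depend on $\eta$. Put
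$$\rho=(1-\eta)^{-6}\bigl(n\ln(d/\eta)+2\bigr).$$

**Theorem A.** *There are two randomized algorithms with the following properties. Both always return an irredundant defining set $F'$ with $|F'|\le\delta$, and both use only queries with $|G|\le\delta$.*

*(a) The first is black-box. It makes an expected $O(\tau m+\delta^8)$ queries, and $|F'|\le\rho\tau$ with probability at least $2/3$.*

*(b) The second makes an expected $O(\tau\delta\log m)$ queries, and always $|F'|\le\rho\tau$. It uses one Gaussian elimination and an expected $O(\tau\delta^2m\log m)$ further arithmetic operations.*

Neither algorithm needs to know $\tau$. Part (a) improves both the query bound and the output size of [DPS] in the same model.

For every $\alpha>0$, a suitable $\eta$ gives $\rho\le(1+\alpha)n\ln d$ for all $n$ and all $d\ge d_0(\alpha)$. Compared with the hitting-set baseline, this removes $\log\tau$ from the ratio, needs only yes/no queries, and attains the sharp constant.

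**Theorem B.**

*(a) For every integer $k\ge2$ and every $C\ge1$ there is $d$ such that the following holds for all large $m$. Consider systems of $m$ univariate polynomials of degree at most $d$ with $\tau\le2k$, with rank bound $\delta=d+1$. Suppose a black-box algorithm uses queries with $|G|\le m^{1/3}$ and, on each such system, finds a defining set of size at most $C\tau\ln d$ with probability at least $2/3$. Then on some such system its expected number of queries exceeds $km/300$.*

*(b) Fix $n\ge1$ and $\alpha\in(0,1)$. Suppose a polynomial-time algorithm finds a defining set of size at most $(1-\alpha)\tau n\ln d$ for densely encoded systems over $\mathbb Q$, for all large $d$. Then $\mathrm P=\mathrm{NP}$. This holds even for systems with $V(F)=\emptyset$.*

For fixed $n$, queries over $\mathbb Q$ take polynomial time by the effective Nullstellensatz [K]. So Theorems A(b) and B(b) identify $n\ln d$ as the threshold for randomized polynomial-time approximation, unless $\mathrm{NP}=\mathrm{RP}$.

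The second theorem of [DPS] concerns generators of homogeneous ideals, where all irredundant homogeneous generating sets have the same size. The Lagrange example shows that this fails without homogeneity. We also treat that case, with a stronger primitive.

**Theorem C.** *Let $\gamma$ be the minimum size of a subset of $F$ generating the ideal $(F)$. A deterministic algorithm finds a generating subset of size*
$$\ell\le\min\{\delta,\ O(\gamma\,n^22^n\log 2d)\}.$$
*It computes at most $m(\ell+1)$ Gröbner bases, each from at most $\ell+1$ members of $F$.*

For fixed $n$ this ratio is optimal up to a constant factor, unless $\mathrm P=\mathrm{NP}$. This follows from Theorem B(b), since defining and generating subsets coincide when $V(F)=\emptyset$.

## 2. A sampling theorem from Bézout's inequality

The next lemma gives $\varepsilon$-nets of size $O(n\log(2d)/\varepsilon)$, without the usual $\log(1/\varepsilon)$ term. Weighting components by degree and dimension is classical in proofs of Bézout inequalities [He]. We inflate the weights so that they contract in expectation.

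**Lemma 1.** *Let $\mu$ be a probability distribution on $F$, let $0<\beta\le1$, and put*
$$Z=\bigl\{x\in K^n:\mu\{f:f(x)\ne0\}\ge\beta\bigr\}.$$
*If $R$ consists of $t$ independent samples from $\mu$, then*
$$\Pr[V(R)\cap Z\ne\emptyset]\le(d/\eta)^n e^{-(1-\eta)\beta t}.$$

*Proof.* Assume $Z\neq\emptyset$. We maintain a finite list of irreducible varieties, each meeting $Z$, whose union contains all common zeros in $Z$ of the samples drawn so far. Start with $K^n$.

When $f$ is drawn, keep each listed variety on which $f$ vanishes identically. Replace every other listed $C$ by those components of $C\cap V(f)$ that meet $Z$.

Give $C$ the weight $\deg(C)(d/\eta)^{\dim C}\ge1$, and let $\Phi$ be the total weight. If $C$ is replaced, its successors have dimension $\dim C-1$ and, by Bézout's inequality, total degree at most $d\deg C$. Their total weight is therefore at most $\eta$ times that of $C$.

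Since $C$ meets $Z$, it is replaced with probability at least $\beta$. Each draw thus multiplies $\Phi$ by at most $1-(1-\eta)\beta$ in conditional expectation. Initially $\Phi=(d/\eta)^n$, and $V(R)\cap Z\ne\emptyset$ forces $\Phi\ge1$ at the end. Apply Markov's inequality. ∎

## 3. The algorithms

### 3.1 Common framework

For algorithm (a), put $\langle B\rangle=\operatorname{cl}(B)$. For algorithm (b), put $\langle B\rangle=F\cap\operatorname{span}B$; an initial Gaussian elimination represents $F$ in $K^\delta$. In both cases
$$F\cap\operatorname{span}B\subseteq\langle B\rangle\subseteq\operatorname{cl}(B).$$

To *scan* $A\subseteq F$, start with $B=\emptyset$, go through $A$, and add $f$ to $B$ whenever $f\notin\langle B\rangle$. The result is linearly independent, so $|B|\le\delta$, and $V(B)=V(A)$. A scan costs $|A|$ queries in (a) and none in (b).

Both algorithms begin by scanning $F$, which gives a defining set $B_0$. Both end by *pruning* the defining set $B$ they have found: for each $f\in B$ in turn, delete $f$ if $f\in\operatorname{cl}(B\setminus\{f\})$. This takes at most $\delta$ queries and leaves an irredundant set.

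In between, they try the values $k=(1-\eta)^{-j}$ for $j=0,1,\dots$. For each $k$ set
$$\varepsilon=\frac{(1-\eta)^3}{k},\qquad t(k)=\left\lceil\frac{k\,(n\ln(d/\eta)+\ln2)}{(1-\eta)^5}\right\rceil,\qquad T=\left\lceil\frac{\ln m}{\eta^2\varepsilon}\right\rceil.$$
If $t(k)\ge\delta$, they stop with $B_0$. We may therefore assume $k\le t(k)<\delta$ below.

Let $k^*$ be the first value in the sequence with $k^*\ge\tau$. Then $k^*\le\tau/(1-\eta)$, so
$$t(k^*)\le\rho\tau.\tag{1}$$

The next lemma replaces a solver by yes/no queries.

**Lemma 2.** *Given $P\subseteq F$ and a distribution $\mu$ on $P$, one can find either a defining set of size at most $t(k)$, or a non-defining $B\subseteq P$ with $|B|\le\delta$ and $\mu(P\setminus\langle B\rangle)\le\varepsilon$. The expected cost is $O(\delta|P|)$ queries in (a). In (b) it is $O(\delta)$ queries and $O(m\delta^2)$ arithmetic operations.*

*Proof.* Repeat the following attempt until it returns a set.

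1. Draw $t(k)$ samples $R$ from $\mu$ and scan them to get $B$.
2. If $B_0\subseteq\operatorname{cl}(B)$, return the defining set $B$. Otherwise fix $g\in B_0\setminus\operatorname{cl}(B)$.
3. While $Y=P\setminus\langle B\rangle$ has $\mu(Y)>\varepsilon$, draw $f$ from $\mu$ conditioned on $Y$, and add $f$ to $B$ if $g\notin\operatorname{cl}(B\cup\{f\})$. Abandon the attempt if more than $2\delta/\eta$ draws are needed. Otherwise return $B$.

Throughout step 3 we have $g\notin\operatorname{cl}(B)$ and $V(B)\subseteq V(R)$, and $B\cup\{f\}$ is linearly independent. So any returned set is as required.

Apply Lemma 1 with $\beta=(1-\eta)\varepsilon$. With probability at least $1/2$, every $x\in V(R)$ satisfies $\mu\{f:f(x)\ne0\}<(1-\eta)\varepsilon$. Suppose this happens.

Before any draw in step 3, there is a point $x\in V(B)$ with $g(x)\ne0$. Since $\mu(Y)>\varepsilon$, the drawn $f$ vanishes at $x$ with probability at least $\eta$, and it is then added. There are at most $\delta$ additions, so without the cutoff the expected number of draws is at most $\delta/\eta$. By Markov's inequality, an attempt succeeds with overall probability at least $1/4$.

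Apart from maintaining $Y$, an attempt uses $O(\delta)$ queries. Each of the $O(\delta)$ updates of $Y$ costs $|P|$ queries in (a). In (b), keep all members of $P$ reduced modulo $\operatorname{span}B$, at a cost of $O(m\delta)$ operations per element added to $B$. ∎

We now apply multiplicative reweighting, as in [C1, BG].

**Lemma 3.** *Given a nonempty $P\subseteq F$, at most $T$ applications of Lemma 2 yield either a defining set of size at most $t(k)$, or non-defining sets $B_1,\dots,B_T$. In the second case, the function*
$$v(f)=\tfrac1T\,\#\{i:f\notin\operatorname{cl}(B_i)\}\qquad(f\in F)$$
*satisfies $v(f)\le(1-\eta)/k$ on $P$, and every defining set $O$ contains some $f^*$ with $v(f^*)\ge1/|O|$.*

*Proof.* Start with unit weights on $P$. In round $i$, apply Lemma 2 to the normalized weights, and stop if it returns a defining set. Otherwise call its output $B_i$ and multiply the weights on $P\setminus\langle B_i\rangle$ by $1+\eta$.

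The total weight grows by a factor of at most $1+\eta\varepsilon$ per round. Hence, for $f\in P$,
$$(1+\eta)^{Tv(f)}\le me^{\eta\varepsilon T}\le e^{(1+\eta)\eta\varepsilon T}.$$
Since $\ln(1+\eta)\ge\eta/(1+\eta)$, we get $v(f)\le(1+\eta)^2\varepsilon\le(1-\eta)/k$.

No $\operatorname{cl}(B_i)$ contains $O$, because $B_i$ is not defining. Thus $\sum_{f\in O}v(f)\ge1$. ∎

### 3.2 Proof of Theorem A(b)

For each $k$ in turn, apply Lemma 3 with $P=F$, and stop when a defining set is found. The second outcome implies $1/\tau\le(1-\eta)/k$, which is impossible for $k\ge\tau$. So the algorithm stops by $k^*$, and (1) bounds the output size.

The total number of applications of Lemma 2 is $\sum_{k\le k^*}O(k\log m)=O(\tau\log m)$, since the values of $k$ form a geometric sequence. This gives both cost bounds. ∎

### 3.3 Proof of Theorem A(a)

We run Lemma 3 on a pool of roughly $\sqrt m$ polynomials. As in [C2], we enlarge the pool so that it captures an optimal set one element at a time. The main task is to find a missing element with only $O(1)$ queries per member of $F$.

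For the current $k$, put
$$b=\lfloor k\rfloor,\quad\psi(z)=1-(1-z)^b,\quad\Delta=\eta/24,\quad\theta=\psi\bigl((1-\eta)/k\bigr)+2\Delta.$$
On $[0,1/k]$ we have $\psi'\ge b/e\ge k/6$. Therefore
$$\psi(1/k)\ge\theta+2\Delta.\tag{2}$$
Choose an integer $s_0=O(1)$ with $\sum_{s\ge s_0}e^{-2\Delta^2s}\le1/8$, and set
$$J=s_0+\left\lceil\frac{\ln(8m^2)}{2\Delta^2}\right\rceil,\qquad r=\left\lceil\sqrt m\,\bigl(\delta J\ln(m+1)+\ln(8m)\bigr)\right\rceil.$$

For each $k$, start with $W=\emptyset$ and run $\lceil6(k+1)\rceil$ *phases* of the following form.

1. Let $A$ consist of $r$ independent uniform samples from $F$. Apply Lemma 3 to $P=W\cup A$. If it returns a defining set, stop with that set.
2. For each $j=1,\dots,J$, choose $b$ independent uniform indices $i_1,\dots,i_b\in[T]$. Let $D_j$ be a scan of $P\cap\operatorname{cl}(B_{i_1})\cap\dots\cap\operatorname{cl}(B_{i_b})$. These intersections are known from step 1.
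3. For each $f\in F$, ask up to $J$ queries $(D_j,f)$ with independent uniform $j\in[J]$. Discard $f$ as soon as, after some number $s\ge s_0$ of queries, the fraction of "no" answers is at most $\theta$.
4. If at most $\sqrt m$ polynomials survive step 3, add them to $W$.

**Few polynomials survive.** Put
$$u(f)=\tfrac1J\#\{j:f\notin\operatorname{cl}(D_j)\},\qquad H=\{f\in F:u(f)>\theta-\Delta\}.$$
The set $\operatorname{cl}(D_j)$ is contained in $\operatorname{cl}(B_{i_1})\cap\dots\cap\operatorname{cl}(B_{i_b})$ and agrees with it on $P$. Hence, conditionally on step 1,
$$\Pr[f\notin\operatorname{cl}(D_j)]\ge\psi(v(f)),\quad\text{with equality for }f\in P.\tag{3}$$
Each of the following events has probability at most $1/(8m)$.

* *$H$ meets $P$.* For $f\in P$, the mean of $u(f)$ is at most $\theta-2\Delta$ by (3) and Lemma 3. Hoeffding's inequality and a union bound give probability at most $me^{-2\Delta^2J}$.
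* *$|H|>\sqrt m$ and $H$ misses $A$.* The set $H$ is determined by $(D_1,\dots,D_J)$, for which there are at most $(m+1)^{\delta J}$ possibilities. The sample $A$ misses a fixed set of size greater than $\sqrt m$ with probability at most $e^{-r/\sqrt m}$.
* *Some $f\notin H$ survives.* Such an $f$ survives $s\ge s_0$ queries with probability at most $e^{-2\Delta^2s}$. Take $s=J$ and a union bound.

Outside these events, at most $\sqrt m$ polynomials survive.

**Progress.** Suppose $k\ge\tau$, and fix a defining set $O$ of size $\tau$. If step 1 does not stop, Lemma 3 gives $f^*\in O$ with $v(f^*)\ge1/k$. In particular $f^*\notin P$, so $f^*\notin W$.

By (2), (3) and Hoeffding's inequality, $u(f^*)\ge\theta+\Delta$ except with probability $1/(8m^2)$. In that case $f^*$ is discarded with probability at most $\sum_{s\ge s_0}e^{-2\Delta^2s}\le1/8$.

All the failure probabilities sum to less than $1/2$. So, whatever the history, with probability at least $1/2$ a phase either stops or adds a new element of $O$ to $W$. Without the limit on phases, the expected number of phases before stopping would be at most $2(\tau+1)$. By Markov's inequality, each value $k\ge\tau$ that is reached stops the algorithm with probability at least $2/3$. With (1), this proves the size guarantee.

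Successive values of $k$ grow by a factor of at most $2$. The expected total number of phases is therefore
$$O(k^*)+\sum_{i\ge1}3^{-i}\,O(2^ik^*)=O(\tau).$$

**Cost of a phase.** Since $k<\delta$, we have $|P|=O(\delta\sqrt m\log^2m)$. Steps 1 and 2 cost an expected
$$O(T\delta|P|+J|P|)=O(\delta^3\sqrt m\log^3m)=O(\delta^3m^{4/7})=O(\delta^7+m)$$
queries, where the last step is Young's inequality.

In step 3, each $f\notin H$ costs at most $s_0+\sum_{s\ge s_0}e^{-2\Delta^2s}=O(1)$ queries in expectation. The members of $H$ cost at most $J\,\mathbb E|H|\le J(\sqrt m+1)=O(m)$ in total.

The whole algorithm thus makes an expected $O(\tau(m+\delta^7))=O(\tau m+\delta^8)$ queries. ∎

**Remark.** Let $X\subseteq K^n$ be any set with $X\not\subseteq V(F)$. The proofs are unchanged if $V(\cdot)$ is replaced by $V(\cdot)\cap X$, both in the problem and in the queries. So Theorem A also covers real, integer and Boolean solutions.

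## 4. The query lower bound

### 4.1 An information lemma

Let $L\ge2$, and let $\Omega'$ be a set of size at most $N$. Let the *colours* $\phi_i(u)\in[L]$, for $i\in[m]$ and $u\in\Omega'$, be independent and uniform. Write $\phi_G(u)=\{\phi_g(u):g\in G\}$.

A *clause* is a pair $(G,h)$ with *body* $G\subseteq[m]$ and *head* $h\in[m]\setminus G$. It *holds* if $\phi_h(u)\in\phi_G(u)$ for all $u\in\Omega'$. A list of clauses *exposes* a triple $(h,u,c)$ if it contains a clause $(G,h)$ with $c\notin\phi_G(u)$.

**Lemma 4.** *Fix a family of at most $2^Q$ lists, each of at most $Q$ clauses. Suppose that for each $\phi$ we select a list from the family whose clauses all hold. Then the expected number of exposed triples is at most $2L^2wQ$, where $w=\lceil L\ln N\rceil+1$.*

*Proof.* Put $q=1-1/L$. Fix a list, a point $u$ and a colour $c$. The set $A=\{i:\phi_i(u)\ne c\}$ contains each index independently with probability $q$. If the clauses hold at $u$, then $A$ is *closed*: $G\subseteq A$ implies $h\in A$ for every listed $(G,h)$.

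Let $X_{u,c}$ count the distinct heads of listed clauses with $G\subseteq A$. We claim that
$$\mathbb E\bigl[\mathbf 1_{A\text{ closed}}\;q^{-X_{u,c}/w}\bigr]\le e^{Q/N}.\tag{4}$$

For a set $\Lambda$ of listed clauses, let $Z_\Lambda$ be the union of their bodies. Call $\Lambda$ *wide* if $|Z_\Lambda|\ge w|\Lambda|$; the empty set is wide. Given $A$, choose a maximal wide $\Lambda$ with $Z=Z_\Lambda\subseteq A$. By maximality, every listed clause with $G\subseteq A$ has $|G\setminus Z|<w$. Therefore
$$X_{u,c}\le|Z|+Y_Z,$$
where $Y_Z$ counts the heads outside $Z$ of listed clauses with $G\subseteq A$ and $|G\setminus Z|<w$.

To bound $Y_Z$ we use the random-order argument of Paturi, Pudlák and Zane [PPZ]. Fix any set $Z$, condition only on $Z\subseteq A$, and fix an ordering of $[m]\setminus Z$. Call $h\notin Z$ *forced* if some listed $(G,h)$ has $G\subseteq A$ and all of $G\setminus Z$ preceding $h$. Whether $h$ is forced depends only on earlier indices. Revealing the indices in order shows that
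$$\prod_{h\text{ forced}}\frac{\mathbf 1_{h\in A}}{q}$$
has expectation $1$. For closed $A$, this product equals $q^{-\#\text{forced}}$.

Under a uniformly random ordering, each head counted by $Y_Z$ is forced with probability at least $1/w$. Jensen's inequality gives
$$\mathbb E\bigl[\mathbf 1_{A\text{ closed}}\,q^{-Y_Z/w}\bigm|Z\subseteq A\bigr]\le1.$$
Summing over wide $\Lambda$, the left side of (4) is at most
$$\sum_{\Lambda\text{ wide}}q^{|Z_\Lambda|(1-1/w)}\le\sum_\Lambda q^{(w-1)|\Lambda|}\le(1+q^{w-1})^Q\le e^{Q/N}.$$
This proves (4).

Let $X=\sum_{u,c}X_{u,c}$ be the number of exposed triples. The arithmetic–geometric mean inequality over $c$, followed by independence over $u$, gives
$$\mathbb E\bigl[\mathbf 1_{\text{all clauses hold}}\,q^{-X/(Lw)}\bigr]\le e^Q$$
for each fixed list. Summing over the family, the selected list satisfies $\mathbb E\,q^{-X/(Lw)}\le(2e)^Q$. Jensen's inequality and $\ln(1/q)\ge1/L$ finish the proof. ∎

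### 4.2 Proof of Theorem B(a)

We hide $k$ pairs of useful polynomials, in such a way that each pair is hard to recognize until the previous pair has been detected.

**The instances.** For an integer $L$, put
$$M=L^4,\quad\Omega=[M]^{k-1},\quad N=|\Omega|,\quad U=\Omega\times[L]\times\{0,1\},\quad d=|U|.$$
Let $w$ be as in Lemma 4. Fix $L$ large enough that $M\ge k^2L^2w$ and $2kC\ln d<L$.

Identify $U$ with a subset of $K$, and choose distinct nonzero scalars $\lambda_1,\dots,\lambda_m$. To nonempty sets $E_1,\dots,E_m\subseteq U$ associate the polynomials
$$f_i=\lambda_i\prod_{\xi\in U\setminus E_i}(x-\xi).$$
A query $(G,h)$ has answer "yes" exactly when $E_h\subseteq\bigcup_{g\in G}E_g$.

Choose the following independently and uniformly: colours $\phi_i(u)\in[L]$ for $i\in[m]$ and $u\in\Omega$; a point $p\in\Omega$; and indices $a_j^0,a_j^1\in[m]$ for $j\in[k]$. For $0\le j<k$, let $\Omega_j$ be the set of $u\in\Omega$ that agree with $p$ in the first $j$ coordinates. Put $\Omega_k=\emptyset$.

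*System $0$* has
$$E_i=\{(u,\phi_i(u),\sigma):u\in\Omega,\ \sigma\in\{0,1\}\}.$$
*System $j$* is obtained from system $j-1$ by adding $(\Omega_{j-1}\setminus\Omega_j)\times[L]\times\{\sigma\}$ to $E_{a_j^\sigma}$, for $\sigma=0,1$. It depends only on $\phi$, the first $j$ pairs, and at most the first $j$ coordinates of $p$. Over $\Omega_j$ it agrees with system $0$.

The input is system $k$. The sets $E_{a_j^\sigma}$ cover $U$, so $V(F)=\emptyset$ and $\tau\le2k$. Every set with index other than $a_k^0$ contains exactly one of the $L$ points $(p,c,0)$. A successful output has fewer than $L$ members, so it must contain $a_k^0$.

**Reduction to deterministic algorithms.** Suppose the theorem fails. Cutting the algorithm off after $Q=\lfloor km/100\rfloor$ queries leaves success probability at least $1/3$, by Markov's inequality. Fixing its random choices gives a deterministic algorithm that makes at most $Q$ queries and succeeds on the random system $k$ with probability at least $1/3$. We may assume that $h\notin G$ in every query.

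Let *run $j$* be its execution on system $j$. Let $S_j$ be the first time at which runs $j-1$ and $j$ receive different answers, with $S_j=\infty$ if there is none. Put $S_0=1$.

**Three unlikely events.**

(i) *For some $j$, one query of run $j-1$ involves both $a_j^0$ and $a_j^1$.* That run is independent of this pair. So the probability is at most $kQ(m^{1/3}+1)^2/m^2=o(1)$.

(ii) *For some $j\ge2$, the "yes" queries of run $j-2$ expose a triple $(h,u,c)$ with $h\in\{a_j^0,a_j^1\}$ and $u\in\Omega_{j-1}$.*

To bound this, fix $j$. Condition on the first $j-2$ pairs, the first $j-2$ coordinates of $p$, and the colours outside $\Omega_{j-2}$. The "yes" queries of run $j-2$ are clauses that hold on $\Omega'=\Omega_{j-2}$, and they form one of at most $2^Q$ lists. By Lemma 4, they expose at most $2L^2wQ$ triples over $\Omega_{j-2}$ in expectation. These triples are independent of $a_j^0$, $a_j^1$ and $p_{j-1}$. Summing over $j$, event (ii) has probability at most
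$$k\cdot2L^2wQ\cdot\frac2m\cdot\frac1M\le\frac1{25}.$$

(iii) *At least $k/2$ indices $j$ are quick.* Here $j$ is *quick* if $S_{j-1}<\infty$ and one of the $\lfloor m/20\rfloor$ queries of run $j-1$ starting at time $S_{j-1}$ has head $a_j^0$ or $a_j^1$. That run and $S_{j-1}$ are independent of this pair, so $j$ is quick with probability at most $1/10$. By Markov's inequality, event (iii) has probability at most $1/5$.

**Outside these events, $S_k=\infty$.** Suppose $S_j<\infty$, and let $(G,h)$ be the query at that time. Its answer changes between systems $j-1$ and $j$. Since (i) fails, it involves exactly one index $a_j^\sigma$ of the $j$th pair.

Suppose $a_j^\sigma\in G$. Then the answer changes from "no" to "yes". So in system $j-1$ some point $(u,c,\sigma)$ with $u\in\Omega_{j-1}$ lies in $E_h\setminus\bigcup_{g\in G}E_g$. That system agrees with system $0$ over $\Omega_{j-1}$, so the same is true of $(u,c,1-\sigma)$. This second point remains uncovered in system $j$, a contradiction.

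Thus $h=a_j^\sigma$, the answer in system $j-1$ is "yes", and $c\notin\phi_G(u)$ for some $u\in\Omega_{j-1}$ and some colour $c$. If $j\ge2$ and $S_j<S_{j-1}$, then run $j-2$ asks the same query and also receives "yes". This is event (ii).

Hence $S_j\ge S_{j-1}$, and $S_j\ge S_{j-1}+\lfloor m/20\rfloor$ unless $j$ is quick. If $S_k$ were finite, then all $S_j$ would be finite. Since (iii) fails, we would get $S_k\ge\frac k2\lfloor m/20\rfloor>Q$, which is impossible.

**Conclusion.** When $S_k=\infty$, runs $k-1$ and $k$ have the same output. The output of run $k-1$ is independent of $a_k^0$. So the probability that it has fewer than $L$ members and contains $a_k^0$ is at most $L/m$. The success probability is therefore at most $\frac1{25}+\frac15+o(1)<\frac13$, a contradiction. ∎

## 5. Proof of Theorem B(b)

Dinur and Steurer [DS] proved that, for every $\alpha'>0$, approximating set cover on an $N$-element universe within $(1-\alpha')\ln N$ is NP-hard. Take an instance with optimum $\kappa$. We may assume that $N$ is large and $\kappa\ge2n/\alpha$, since other instances can be solved by enumeration.

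Put $D=\lceil N^{1/n}\rceil$ and $d=nD$, and choose a surjection $\pi$ from $[D]^n$ onto the universe. For each set $S$ of the instance, interpolate a polynomial $f_S$ of degree less than $D$ in each variable that equals $1$ on $\pi^{-1}(S)$ and $0$ on the rest of $[D]^n$. Let $F$ consist of the $f_S$ and the $n$ polynomials $\prod_{j=1}^D(x_i-j)$. For fixed $n$, this construction takes polynomial time.

We have $V(F)=\emptyset$ and $\tau\le\kappa+n\le(1+\alpha/2)\kappa$. A defining set has no common zero on the grid, so the $f_S$ it contains correspond to a set cover. Since $n\ln d\le\ln N+n\ln(2n)$, the assumed algorithm yields a cover of size at most
$$(1-\alpha)(1+\alpha/2)\,\kappa\,\bigl(\ln N+n\ln(2n)\bigr)\le(1-\alpha/3)\,\kappa\ln N$$
for large $N$. Hence $\mathrm P=\mathrm{NP}$. ∎

## 6. Proof of Theorem C

For an ideal $\mathfrak a$, let $\mathfrak a_{\le s}$ be its elements of degree at most $s$. Let $P_{\mathfrak a}$ be its affine Hilbert polynomial, which equals $\dim K[x]_{\le s}/\mathfrak a_{\le s}$ for large $s$. It can be read from a Gröbner basis for a graded order.

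If $\mathfrak a\subseteq\mathfrak b$, then for large $s$ the value $(P_{\mathfrak a}-P_{\mathfrak b})(s)$ is the dimension of the image of $\mathfrak b_{\le s}$ in $K[x]/\mathfrak a$. In particular, the two polynomials are equal only if $\mathfrak a=\mathfrak b$.

**Algorithm.** Start with $\mathfrak a=0$. Repeatedly add to $\mathfrak a$ a polynomial $f\in F$ for which $P_{\mathfrak a+(f)}(s)$ is smallest for large $s$. Stop when no $f$ changes the Hilbert polynomial. At that point $\mathfrak a$ equals $I=(F)$. The chosen polynomials are linearly independent, so $\ell\le\delta$. The number of Gröbner bases is as stated.

At a step with $\mathfrak a\ne I$, write
$$(P_{\mathfrak a}-P_I)(s)=\nu\,\frac{s^r}{r!}+\text{lower terms},$$
where $0\le r\le n$ and $\nu$ is a positive integer.

**A bound on $\nu$.** By Dubé's theorem [D], the initial ideals of $\mathfrak a$ and $I$ are generated in degree at most
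$$D=\bigl\lceil2(d^2/2+d)^{2^{n-1}}\bigr\rceil.$$
Membership of a monomial $x^z$ in either initial ideal thus depends only on $(\min(z_i,D))_{i\le n}$. So the exponents of the monomials in $\operatorname{in}(I)\setminus\operatorname{in}(\mathfrak a)$ form at most $(D+1)^n$ disjoint translates of coordinate orthants $\mathbb N^j$. Each translate contributes $s^j/j!$ plus lower terms to $P_{\mathfrak a}-P_I$. Hence $\nu\le(D+1)^n$.

**Progress.** Let $g_1,\dots,g_\gamma\in F$ generate $I$. Expressing a graded Gröbner basis of $I$ in terms of the $g_i$ gives a constant $c$ with $I_{\le s}\subseteq\sum_i(g_i)_{\le s+c}$ for all $s$. Taking images modulo $\mathfrak a$ gives, for large $s$,
$$(P_{\mathfrak a}-P_I)(s)\le\sum_{i=1}^\gamma\bigl(P_{\mathfrak a}-P_{\mathfrak a+(g_i)}\bigr)(s+c).$$
Each summand lies between $0$ and $(P_{\mathfrak a}-P_I)(s+c)$, so it has degree at most $r$. In some summand, the coefficient of $s^r/r!$ is therefore at least $\nu/\gamma$.

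Thus the greedy step either lowers $r$ or replaces $\nu$ by at most $(1-1/\gamma)\nu$. Each value of $r$ persists for at most $\gamma n\ln(D+1)+1$ steps, and so
$$\ell\le(n+1)\bigl(\gamma n\ln(D+1)+1\bigr)=O(\gamma n^22^n\log 2d).\qquad∎$$

I do not claim that the factor $2^n$ here, or the additive term $\delta^8$ in Theorem A(a), is optimal.
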